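\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\mathbf f}
\newcommand{\D}{\mathrm D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal graphs with area decreasing boundary values]{Codimension two minimal graphs with area decreasing boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for minimal graphs of maps $\f:\Omega\subset\R^m\to\R^n$. In 2003 \textsc{M.-T. Wang} conjectured that it is solvable whenever the boundary values come from an area decreasing map. We disprove this for all $m\ge3$ and $n\ge2$, which is the optimal range. On every bounded $C^2$ domain, balls included, there are arbitrarily small polynomial maps of rank at most one whose boundary values are attained by no minimal graph. With these maps as initial and boundary data, the graphical mean curvature flow breaks down in arbitrarily short time. One step of the proof adapts the maximum principle approach of \textsc{Savas-Halilaj} and \textsc{Smoczyk} to growth rates of entire graphs, with the roles of domain and target exchanged.
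\end{abstract}
\maketitle

\section*{Introduction and summary}

In codimension one the Dirichlet problem for minimal graphs was settled by \textsc{Jenkins} and \textsc{Serrin} \cite{JS}: on a bounded mean convex $C^2$ domain it is solvable for all smooth boundary values. \textsc{Lawson} and \textsc{Osserman} \cite{LO} discovered that systems behave differently. \textsc{Rad\'o}'s existence theorem for convex planar domains holds in every codimension, but over the ball in $\R^4$ large multiples of the \textsc{Hopf} map bound no \textsc{Lipschitz} minimal graph.

Let $\Omega\subset\R^m$ be a bounded domain and $\varphi:\overline\Omega\to\R^n$ a smooth map. Writing $g_{ij}=\delta_{ij}+\langle\partial_i\f,\partial_j\f\rangle$ for the metric on the graph of $\f$, we consider the problem
\begin{equation}\tag{MSS}\label{mss}
g^{ij}\partial_{ij}\f=0\ \text{ in }\Omega,\qquad \f=\varphi\ \text{ on }\partial\Omega,
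\end{equation}
and the corresponding mean curvature flow
\begin{equation}\tag{MCF}\label{mcf}
\partial_t\f=g^{ij}\partial_{ij}\f\ \text{ in }\Omega\times(0,T],\qquad
\f=\varphi\ \text{ on }(\partial\Omega\times[0,T])\cup(\Omega\times\{0\}).
\end{equation}
A map is \emph{area decreasing} if the singular values of its differential satisfy $\lambda_i\lambda_j<1$ for $i\ne j$. Every scalar function has this property, and \textsc{Wang} \cite{W05} proposed such maps as the class to which the scalar theory should extend. As a counterpart of the theorem of \textsc{Jenkins} and \textsc{Serrin}, he conjectured \cite[Conjecture 3.5]{W05} that \eqref{mss} has a smooth solution whenever $\varphi$ is area decreasing on $\overline\Omega$. The conjecture adds that the solution minimizes volume and is unique among area decreasing maps.

Existence is known under smallness conditions on the data; see \textsc{Wang} \cite{W04}, \textsc{Ding}, \textsc{Jost} and \textsc{Xin} \cite{DJX}, and \textsc{Li} and \textsc{Zhou} \cite{LZ}. Uniqueness among distance decreasing maps is due to \textsc{Lee} and \textsc{Wang} \cite{LW}. Recently \textsc{Tsai} and \textsc{Wang} \cite{TW} proved that area decreasing minimal graphs of codimension two are calibrated. In the negative direction, the examples in \cite{LO}, later generalized by \textsc{Zhang} \cite{Z}, stretch area by a large factor. The unsolvable problems of codimension two in \cite{DJX} are posed on mean convex domains that are not convex. \textsc{Mooney} and \textsc{Savin} \cite{MS} showed that limits of minimizing sequences of graphs can have large vertical parts. To our knowledge, the existence question for area decreasing data has remained open.

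We answer it in the negative. For $m\ge3$, $n\ge2$ and any bounded $C^2$ domain, we construct a polynomial map $\varphi$ with
$$\operatorname{rank}\D\varphi\le1\qquad\text{and}\qquad\sup_\Omega|\varphi|\ \text{ as small as we please},$$
for which \eqref{mss} has no solution, not even a continuous one in the sense of varifolds. All products $\lambda_i\lambda_j$ vanish for this map. Hence the conjecture cannot be repaired by lowering the constant $1$, by assuming strict convexity, or by requiring small oscillation. The same map admits no solution of \eqref{mcf} on an arbitrarily short prescribed time interval. We make no claim on uniqueness or minimality in the cases where an area decreasing solution does exist.

One step of our proof, a growth estimate, is modeled on the work of \textsc{Savas-Halilaj} and \textsc{Smoczyk} \cite{SS} on entire graphs. Following \textsc{Ecker} and \textsc{Huisken} \cite{EH}, they bound the growth of $\f$ by applying a maximum principle to the quotient of $|\f|^2$ and a function of $|x|^2$. This argument holds in higher codimension and does not use the graphical property. Here we exchange the roles of $x$ and $\f$, and bound functions of $x$ by weights depending on $\f$. Sections \ref{sec1} and \ref{sec2} contain the maximum principle and the resulting growth estimate.

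In Section \ref{sec3} we choose boundary values that run very quickly through a slightly bent curve when one crosses a small saddle near $\partial\Omega$. Over the two straight ends of the curve, any solution must lie close to the saddle. Being a graph, it is then trapped there over the bent part as well. In Section \ref{sec4} we show that a trapped solution is close to the product of the saddle and the curve, and that this contradicts the maximum principle. The appendix discusses sharpness.

\section{Maximum principles for graphs with boundary}\label{sec1}

We treat the elliptic and the parabolic problem together.

\begin{definition}\label{def}
A continuous map $\f:\overline\Omega\times[0,T]\to\R^n$ is called a solution in each of the following cases.
\begin{enumerate}[\normalfont(a)]
\item The map is independent of $t$, and its graph over $\Omega$ is the support of a stationary rectifiable $m$-varifold in $\Omega\times\R^n$. We then speak of a minimal graph and put $\Sigma:=\partial\Omega\times[0,T]$.
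\item On $\Omega\times(0,T]$ the map is $C^2$ in $x$ and $C^1$ in $t$, and $\partial_t\f=g^{ij}\partial_{ij}\f$. We then put $\Sigma:=(\partial\Omega\times[0,T])\cup(\Omega\times\{0\})$.
\end{enumerate}
We denote by $Z$ the compact set of all points $(x,\f(x,t),t)$, and by $\Gamma$ its part over $\Sigma$.
\end{definition}

Case (a) includes all solutions of \eqref{mss} in $C^2(\Omega)\cap C^0(\overline\Omega)$. It also includes continuous maps that are locally \textsc{Lipschitz} in $\Omega$ and have stationary graph.

For a smooth function $\Psi(X,t)$, $X\in\R^{m+n}$, we write $\D\Psi$ and $\D^2\Psi$ for the derivatives in $X$. Given an $m$-dimensional subspace $P\subset\R^{m+n}$, we let $\nabla\Psi$ be the orthogonal projection of $\D\Psi$ onto $P$, and we set $\Delta\Psi:=\operatorname{tr}_P\D^2\Psi$. These operations obey the usual product and chain rules. The next statement is a form of a well known barrier principle; see \textsc{White} \cite{White} for varifolds and \textsc{Ambrosio} and \textsc{Soner} \cite{AS} for flows.

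\begin{proposition}\label{mp}
Suppose that $\Psi|_Z$ has a local maximum at a point $(X_0,t_0)\in Z\setminus\Gamma$. Then there is an $m$-dimensional subspace $P$ such that, at this point,
$$\nabla\Psi=0\qquad\text{and}\qquad\Delta\Psi\le|\partial_t\Psi|.$$
\end{proposition}

\begin{proof}
In case (b) let $P$ be the tangent space of the graph and put $\psi(x,t):=\Psi(x,\f(x,t),t)$. At the maximum we have $\D\psi=0$ and
$$0\le\partial_t\psi-g^{ij}\partial_{ij}\psi=\partial_t\Psi-\Delta\Psi.$$

In case (a) we freeze $t=t_0$, denote the graph by $M$, and first show that $\Delta\Psi(X_0)\le0$ for some $P$. Suppose not. After subtracting $|X-X_0|^4$ from $\Psi$, there is a closed ball $U\subset\Omega\times\R^n$ centered at $X_0$ with two properties: $\Delta\Psi>0$ on $U$ for every $P$, and $X_0$ is the only maximum point of $\Psi$ on $M\cap U$. Choose $c<\Psi(X_0)$ with $\Psi<c$ on $M\cap\partial U$. The vector field $Y:=(\Psi-c)_+^2\D\Psi$ on $U$ vanishes near $M\cap\partial U$. After a cutoff away from $M$ it is therefore an admissible variation. But
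$$\operatorname{div}_PY=2(\Psi-c)_+|\nabla\Psi|^2+(\Psi-c)_+^2\Delta\Psi$$
is non-negative, and positive near $X_0$. This contradicts stationarity.

For each $K>0$ the function $\Psi+K(\Psi-\Psi(X_0))^2$ also has a local maximum on $M$ at $X_0$. Thus there are subspaces $P_K$ for which $\Delta\Psi+2K|\nabla\Psi|^2\le0$ at $X_0$. Any subsequential limit of $P_K$ as $K\to\infty$ has the required properties.
\end{proof}

\begin{corollary}\label{hull}
Each component of a solution attains its maximum and its minimum on $\Sigma$.
\end{corollary}

\begin{proof}
If $\ell$ is linear and $\sigma>0$, then $\Delta(\ell+\sigma|X|^2)=2m\sigma>0$ for every $P$. So the maximum of $\ell+\sigma|X|^2$ over $Z$ is attained on $\Gamma$. Now let $\sigma\to0$.
\end{proof}

\section{Growth rates in codimension two}\label{sec2}

From now on $n=2$ and $m\ge3$. We write $X=(x,y,z)\in\R^m\times\R\times\R$ and $x=(x',x_m)$, and we denote the coordinate vectors by $e_1,\dots,e_m,e_y,e_z$. For every $P$, the numbers $|\nabla x_i|^2$, $|\nabla y|^2$, $|\nabla z|^2$ lie in $[0,1]$ and add up to $m$. In particular,
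\begin{equation}\label{xsq}
\Delta|x|^2=2\bigl(m-|\nabla y|^2-|\nabla z|^2\bigr).
\end{equation}
This identity underlies \cite[Lemma 3.1 and Proposition 3.2]{SS}, where $\f$ is bounded in terms of $x$. We use it in the opposite direction.

\begin{proposition}[Growth estimate]\label{growth}
Let $R>0$ and $A\ge0$. If the inequality
$$|x|^2\le R^2+Ae^{y/R}$$
holds on $\Gamma$, then it holds on $Z$.
\end{proposition}

\begin{proof}
Suppose that the maximum $A_*$ of the quotient $(|x|^2-R^2)/e^{y/R}$ over $Z$ exceeds $A$. Then $\Psi:=|x|^2-R^2-A_*e^{y/R}$ attains the maximum value $0$ at a point of $Z\setminus\Gamma$. Let $P$ be given there by Proposition \ref{mp}, and put $v:=A_*R^{-2}e^{y/R}>0$. At this point
$$|x|^2=R^2(1+v),\qquad\D\Psi=(2x,-Rv,0),\qquad|\D\Psi|=R(2+v).$$
Since $P$ is orthogonal to $\D\Psi$, we have
$$|\nabla y|^2\le1-\frac{v^2}{(2+v)^2}=\frac{4(1+v)}{(2+v)^2}.$$
From \eqref{xsq}, $|\nabla z|\le1$ and $m\ge3$ we obtain
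$$\Delta\Psi\ge2(m-1)-(2+v)|\nabla y|^2\ge4-\frac{4(1+v)}{2+v}>0,$$
which contradicts Proposition \ref{mp}.
\end{proof}

\section{Area decreasing maps of rank one}\label{sec3}

Let $\Omega\subset\R^m$ be a bounded domain with $C^2$ boundary, and choose a boundary point at maximal distance from some interior point. After a rigid motion and a dilation, this boundary point is the origin and
$$\{|x|^2<2ax_m\}\subset\Omega\subset\{2|x|^2\le x_m\}$$
for some $a\in(0,1/4]$. For small $\tau>0$ we work on the dilated domain $\Omega_\tau:=\tau^{-1}\Omega$. On its closure we have $2|x|^2\le x_m/\tau$ and $|x|\le1/\tau$. The saddle is the zero set of
$$u(x):=\frac{x_m}{\tau}-2-x_1^2+x_2^2.$$
For sufficiently small $\tau$ we have
\begin{align}
x\in\overline\Omega_\tau,\quad u(x)\le1&\quad\Longrightarrow\quad|x|^2\le3,\label{cap}\\
|x'|^2\le a,\quad|u(x)|\le1&\quad\Longrightarrow\quad x\in\Omega_\tau.\label{inside}
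\end{align}
Indeed, in the first case $2|x|^2\le x_m/\tau\le3+|x|^2$. In the second case $3/4\le x_m/\tau\le4$, so that $|x|^2\le a+16\tau^2<2ax_m/\tau$. We also record that, for every $P$,
\begin{equation}\label{du}
\Delta u=2|\nabla x_2|^2-2|\nabla x_1|^2\in[-2,2],\qquad
\nabla x_m=\tau\bigl(\nabla u+2x_1\nabla x_1-2x_2\nabla x_2\bigr).
\end{equation}

Fix a smooth function $\theta:\R\to[-1,1]$ with $\theta(s)=\pm1$ for $\pm s\ge1$. Fix also a smooth function $b:\R\to\R$ supported in $[-1,1]$ with
$$b'(0)=0,\qquad b''(0)=-1,$$
and let $B\ge1$ be a bound for $|b|$, $|b'|$ and $|b''|$. We put
$$L:=\tau^{-3/4},\qquad\eta:=\tau^{1/4},\qquad\delta:=10\eta,$$
and define
\begin{equation}\label{data}
\varphi_\tau:=\bigl(h,\,b(h)\bigr),\qquad h:=L\,\theta(u/\tau).
\end{equation}
This map factors through a curve, so its differential has rank at most one.

In the sequel we consider solutions $\f$ on $\overline\Omega_\tau\times[0,1]$, of either type in Definition \ref{def}, that satisfy
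\begin{equation}\tag{$\ast$}\label{star}
|\f-\varphi_\tau|\le\tau\quad\text{on }\Sigma.
\end{equation}
The letter $C$ stands for constants independent of $\tau$ and $\f$, and $\tau$ is always taken sufficiently small. With
$$w:=z-b(y),$$
condition \eqref{star} implies that on $\Gamma$
\begin{equation}\label{bdry}
|w|\le(1+B)\tau,\qquad\text{and}\qquad\pm y\ge L-1\ \text{ wherever }\pm u\ge\tau.
\end{equation}
Moreover, Corollary \ref{hull} gives $|z|\le B+1$ on $Z$.

\begin{lemma}\label{local}
On $Z\cap\{y\le L/2\}$ we have $|x|\le3$ and $|u|\le4/\tau$.
\end{lemma}

\begin{proof}
By \eqref{cap} and \eqref{bdry}, each point of $\Gamma$ satisfies $|x|^2\le3$ or $y\ge L-1$. Hence
$$|x|^2\le4+\tau^{-2}e^{(y-L+1)/2}$$
on $\Gamma$. By Proposition \ref{growth} with $R=2$, the same holds on $Z$. For $y\le L/2$ the last term tends to zero with $\tau$. This bounds $|x|$, and the bound for $u$ follows from its definition.
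\end{proof}

We now locate the solution over the straight ends of the curve.

\begin{lemma}\label{ends}
On $Z\cap\{|y|=L/4\}$ we have $|u|\le\delta$.
\end{lemma}

\begin{proof}
Let $y_0=\pm L/4$ and $s\in\{-1,1\}$. On the compact set $Z':=Z\cap\{|y|\le L/2\}$ consider
$$\Psi:=su+\eta|x'|^2+2z^2-\eta(y-y_0)^2.$$
The matrix $\D^2\Psi$ is diagonal. Its trace is $2\eta(m-2)+4$, its largest eigenvalue is $4$, and $e_m$ lies in its kernel. Lemma \ref{local} gives
$$|\D\Psi-s\tau^{-1}e_m|\le C+2\eta L\le C\tau^{-1/2}\quad\text{on }Z',$$
so the unit vector $N:=\D\Psi/|\D\Psi|$ satisfies $1-\langle N,e_m\rangle^2\le C\tau$. If $P$ is orthogonal to $N$, then $P^\perp$ has an orthonormal basis $N,N'$, and
\begin{align*}
\Delta\Psi&=2\eta(m-2)+4-\D^2\Psi(N,N)-\D^2\Psi(N',N')\\
&\ge2\eta(m-2)-4\bigl(1-\langle N,e_m\rangle^2\bigr)\ge2\tau^{1/4}-C\tau>0.
\end{align*}
By Proposition \ref{mp}, the maximum of $\Psi$ over $Z'$ is attained on $\Gamma$ or at a point with $|y|=L/2$.

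Where $|y|=L/2$, Lemma \ref{local} yields
$$\Psi\le\frac4\tau+C-\frac{\eta L^2}{16}=\frac4\tau+C-\frac{\tau^{-5/4}}{16}<0.$$
On $\Gamma\cap Z'$ we have $|u|\le\tau$ by \eqref{bdry}. If in addition $|y|\le1$, then $\Psi\le C-\eta(L/4-1)^2<0$. If instead $|y|>1$, then $z=w$ and $\Psi\le\tau+9\eta+C\tau^2\le\delta$. Thus $\Psi\le\delta$ on $Z'$. Since $su\le\Psi$ where $y=y_0$, the lemma follows.
\end{proof}

The next step uses the graphical property in an essential way.

\begin{proposition}[Trapping]\label{trap}
At points of $Z$ where $\pm u>\delta$ we have $\pm y>L/4$. In particular, $|u|\le\delta$ on $Z\cap\{|y|\le L/4\}$.
\end{proposition}

\begin{proof}
Suppose that $u(x)>\delta$ and fix $t$. Move $x$ in the direction $e_m$ until it first meets $\partial\Omega_\tau$. Along this segment $u>\delta$, so by Lemma \ref{ends} the first component $y$ of $\f$ omits the value $L/4$. At the endpoint $y\ge L-1$ by \eqref{bdry}. By continuity, $y>L/4$ on the whole segment. If $u(x)<-\delta$, move in the direction $-e_m$ instead.
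\end{proof}

\section{Non-existence}\label{sec4}

\begin{theorem}[Non-existence for data of rank one]\label{main}
Let $\Omega\subset\R^m$, $m\ge3$, be a bounded domain with $C^2$ boundary, and let $\varepsilon>0$. Then there are a polynomial map $\varphi:\R^m\to\R^2$ with
$$\operatorname{rank}\D\varphi\le1,\qquad\sup_\Omega|\varphi|<\varepsilon,$$
and a number $\varepsilon'>0$ such that the following holds.
\begin{enumerate}[\normalfont(1)]
\item No minimal graph $\f\in C^0(\overline\Omega,\R^2)$ satisfies $|\f-\varphi|\le\varepsilon'$ on $\partial\Omega$.
\item No solution of the graphical mean curvature flow on $\overline\Omega\times[0,\varepsilon]$, in the sense of Definition \ref{def}(b), satisfies $|\f-\varphi|\le\varepsilon'$ on $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The conjecture of \textsc{Wang} fails for all $m\ge3$ and $n\ge2$, on every bounded $C^2$ domain.
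\end{corollary}

\begin{proof}
Append $n-2$ vanishing components to $\varphi$. The resulting map is area decreasing. By Corollary \ref{hull} these components vanish for any solution of \eqref{mss}, and the remaining two contradict Theorem \ref{main}.
\end{proof}

\begin{remark}
The map $\varphi$ will have the form $\gamma\circ h$, with $\gamma$ a curve and $h$ a function. Cutting off $h$ outside $\overline\Omega$ gives an entire, uniformly area decreasing map with bounded derivatives. By \cite[Theorem 5.3]{SS}, the flow of that entire graph stays graphical for all time. The breakdown in (2) is thus caused by holding the boundary fixed.
\end{remark}

For the proof we suppose that solutions satisfying \eqref{star} exist for a sequence $\tau\to0$. All limits below are taken along this sequence or a subsequence. We first show that the solutions are forced to follow the curve $z=b(y)$, also away from $\Gamma$.

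\begin{lemma}\label{follow}
The supremum of $|w|$ over $Z\cap\{|y|\le1\}$ tends to zero.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1)$ and $s\in\{-1,1\}$, and put
$$\kappa:=\frac{2\sigma^2}{2+B^2},\qquad\lambda:=2+\frac{B+1}{\kappa}.$$
On $Z'':=Z\cap\{|y|\le L/4\}$ we have $|x|\le3$ and $|u|\le\delta$, by Lemma \ref{local} and Proposition \ref{trap}. We claim that, for small $\tau$, the function
$$\Psi:=sw+\sigma x_1+\lambda u+\frac{u^2}{\delta}-\eta y^2$$
is at most $4\sigma$ on $Z''$. On $\Gamma\cap Z''$ this follows from \eqref{bdry}. If the claim fails along a subsequence, then the maximum is positive and is attained off $\Gamma$. The first four terms of $\Psi$ are bounded, so $\eta y^2\le C$ at the maximum point. Hence $|y|<L/4$ and $\eta y\to0$ there.

Let $P$ be given by Proposition \ref{mp}, and put $\mu:=\lambda+2u/\delta\in[\lambda-2,\lambda+2]$. Then
\begin{gather}
\nabla(sw+\sigma x_1)=-\mu\nabla u+2\eta y\nabla y,\label{first}\\
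0\ge s\Delta w+\mu\Delta u+\frac2\delta|\nabla u|^2-2\eta|\nabla y|^2.\label{second}
\end{gather}
We have $|\Delta u|\le2$, and $\Delta w=-b''(y)|\nabla y|^2$ is bounded by $B$ in absolute value. So \eqref{second} implies $\nabla u\to0$. From \eqref{du} and \eqref{first} we then get
$$\nabla x_m\to0,\qquad\nabla(sw+\sigma x_1)\to0.$$
We may assume that $b'(y)\to\beta$ with $|\beta|\le B$. It follows that $P$ converges to the orthogonal complement of the two orthogonal vectors
$$e_m\qquad\text{and}\qquad\omega:=\sigma e_1+s(e_z-\beta e_y).$$
Since $m\ge3$, this gives $|\nabla x_2|^2\to1$ and $|\nabla x_1|^2\to1-\sigma^2/|\omega|^2$. Therefore
$$\Delta u\to\frac{2\sigma^2}{|\omega|^2}\ge\kappa.$$
In the limit \eqref{second} yields $0\ge-B+(\lambda-2)\kappa=1$. This contradiction proves the claim.

Where $|y|\le1$ we conclude that $sw\le7\sigma+\lambda\delta+\eta\le8\sigma$ for small $\tau$. As $s$ and $\sigma$ were arbitrary, the lemma follows.
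\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
We continue with the sequence $\tau\to0$ and derive a contradiction. Put
$$Z_1:=Z\cap\{|y|\le1\},\qquad\rho:=\delta+\sup_{Z_1}|w|.$$
Then $|u|,|w|\le\rho$ on $Z_1$, and $\rho\to0$ by Lemma \ref{follow}. With $\Lambda:=2m+7$ consider
$$\Psi:=\Lambda w+\frac{w^2+u^2}{\rho}-|x'|^2-y^2-(1-t)^2.$$
On $Z_1$ the sum of the first two terms is at most $(\Lambda+2)\rho$ in absolute value.

By \eqref{inside} the segment $\{x'=0,\ |u|\le1\}$ lies in $\Omega_\tau$. By Proposition \ref{trap} the function $y$ has opposite signs at its endpoints. Hence $Z_1$ contains a point with $x'=0$, $y=0$ and $t=1$. Comparing with this point, we see that the maximum points of $\Psi$ on $Z_1$ satisfy
$$x'\to0,\qquad y\to0,\qquad t\to1.$$
For small $\tau$ they are therefore local maxima on $Z$, and by \eqref{inside} they do not belong to $\Gamma$. We apply Proposition \ref{mp}. Using $|\Delta u|\le2$ and $\Delta(|x'|^2+y^2)\le2m$, we obtain
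\begin{equation}\label{last}
2(1-t)\ge\Bigl(\Lambda+\frac{2w}{\rho}\Bigr)\Delta w+\frac2\rho\bigl(|\nabla w|^2+|\nabla u|^2\bigr)-4-2m.
\end{equation}
As $|\Delta w|\le B$, it follows that $\nabla w\to0$ and $\nabla u\to0$. By \eqref{du} and $b'(0)=0$, this gives $\nabla x_m\to0$ and $\nabla z\to0$. So $P$ converges to the span of $e_1,\dots,e_{m-1},e_y$, and
$$\Delta w=-b''(y)|\nabla y|^2\to1.$$
In the limit \eqref{last} yields $0\ge\Lambda-2-4-2m=1$, a contradiction. We have shown that, for all sufficiently small $\tau$, no solution on $\overline\Omega_\tau\times[0,1]$ satisfies \eqref{star}.

It remains to return to $\Omega$. Both notions of solution are invariant under rigid motions and parabolic dilations, so we may keep the normalization of Section \ref{sec3}. The map $\tilde\varphi(x):=\tau\varphi_\tau(x/\tau)$ satisfies $|\tilde\varphi|\le\tau^{1/4}+B\tau$. No solution on $\overline\Omega\times[0,\tau^2]$ satisfies $|\f-\tilde\varphi|\le\tau^2$ on $\Sigma$. Fix $\tau$ so small that $\tau^{1/4}+B\tau+\tau^2<\varepsilon$.

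By \eqref{data}, $\tilde\varphi$ is the composition of a smooth function with a smooth curve. Approximating both uniformly on compact sets by polynomials, we obtain a polynomial map $\varphi$ of rank at most one with $|\varphi-\tilde\varphi|\le\tau^2/2$ on $\overline\Omega$. Assertions (1) and (2) now hold with $\varepsilon':=\tau^2/2$.
\hfill$\square$

\section*{Appendix}

We indicate in which respects the result is sharp. Let $\Omega$ be a bounded convex $C^2$ domain and $\varphi$ a smooth map. If $n=1$, then \eqref{mss} is solvable by \cite{JS}. If $m=2$, it is solvable in every codimension by \textsc{Rad\'o}'s theorem; see \cite[Section 4]{LO}. So the range $m\ge3$, $n\ge2$ cannot be enlarged.

The construction involves two curved objects, the curve $z=b(y)$ and the saddle $u=0$. If the curve is a straight line, the problem is scalar and hence solvable. Speed and curvature of the curve alone are not an obstruction either, as the following data with flat level sets show. For arbitrary $k>0$ and arbitrary smooth $b$, let
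$$\varphi(x)=\bigl(kx_m,\,b(kx_m)\bigr).$$
The boundary of the graph lies in the hyperplane $\{y=kx_m\}$, on which
$$\bigl(x',\sqrt{1+k^2}\,x_m,\,z\bigr)$$
are euclidean coordinates. In the first $m$ of them $\Omega$ corresponds to a convex $C^2$ domain. By \cite{JS} there is a minimal hypersurface of this hyperplane that is a graph over that domain and has the prescribed boundary. It is the graph of a solution of \eqref{mss}.

\begin{thebibliography}{99}

\bibitem{AS} L.\,Ambrosio, and H.\,M.\,Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43}(1996), 693--737.

\bibitem{DJX} Q.\,Ding, J.\,Jost, and Y.-L.\,Xin, \emph{Existence and non-existence of minimal graphs}, J. Math. Pures Appl. \textbf{179}(2023), 391--424.

\bibitem{EH} K.\,Ecker, and G.\,Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. (2) \textbf{130}(1989), 453--471.

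\bibitem{JS} H.\,Jenkins, and J.\,Serrin, \emph{The Dirichlet problem for the minimal surface equation in higher dimensions}, J. Reine Angew. Math. \textbf{229}(1968), 170--187.

\bibitem{LO} H.\,B.\,Lawson, and R.\,Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139}(1977), 1--17.

\bibitem{LW} Y.-I.\,Lee, and M.-T.\,Wang, \emph{A note on the stability and uniqueness for solutions to the minimal surface system}, Math. Res. Lett. \textbf{15}(2008), 197--206.

\bibitem{LZ} C.\,Li, and H.\,Zhou, \emph{The Dirichlet problem for the minimal surface system on smooth domains}, arXiv:2506.23245.

\bibitem{MS} C.\,Mooney, and O.\,Savin, \emph{Solutions to the minimal surface system with large singular sets}, preprint.

\bibitem{SS} A.\,Savas-Halilaj, and K.\,Smoczyk, \emph{Codimension two mean curvature flow of entire graphs}, arXiv:2403.10739.

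\bibitem{TW} C.-J.\,Tsai, and M.-T.\,Wang, \emph{Calibrating forms for minimal graphs in arbitrary codimension}, arXiv:2604.04336.

\bibitem{W04} M.-T.\,Wang, \emph{The Dirichlet problem for the minimal surface system in arbitrary dimensions and codimensions}, Comm. Pure Appl. Math. \textbf{57}(2004), 267--281.

\bibitem{W05} M.-T.\,Wang, \emph{Remarks on a class of solutions to the minimal surface system}, Contemp. Math. \textbf{367}(2005); arXiv:math/0303041.

\bibitem{White} B.\,White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102}(2016), 501--535.

\bibitem{Z} Y.\,Zhang, \emph{On the non-existence of solutions of the Dirichlet problem for the minimal surface system}, arXiv:1812.11553.

\end{thebibliography}
\end{document}
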